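# The Arnold conjecture on closed conformal symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chantraine and Sackel proved that a $C^0$-small Hamiltonian isotopy of a closed locally conformal symplectic manifold has at least as many nondegenerate fixed points as the rank of the Novikov homology of the Lee class. We show that the bound fails for general isotopies. In every dimension $2n\ge4$ there are closed exact examples with arbitrarily large Novikov homology and a Hamiltonian diffeomorphism without fixed points. We also prove the bound for all isotopies when the Lee class is dual to a strongly fillable contact-type hypersurface.

## 1. Introduction

A *locally conformal symplectic* (lcs) structure on $M^{2n}$ is a closed 1-form $\eta$ and a nondegenerate 2-form $\omega$ with $d_\eta\omega=0$, where $d_\eta=d-\eta\wedge$. The pair is taken up to $(\eta,\omega)\sim(\eta+dh,e^h\omega)$. The structure is *exact* if $\omega=d_\eta\lambda$ for some $\lambda$. A function $H_t$ generates a Hamiltonian isotopy $\varphi_t$ through $\iota_{X_t}\omega=-d_\eta H_t$.

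Let $b(M,\eta;\mathbb F)$ be the sum of the Novikov Betti numbers of the Lee class $[\eta]$ over a field $\mathbb F$. The lcs form of the Arnold conjecture is the following question.

**Question.** If $M$ is closed and all fixed points of $\varphi_1$ are nondegenerate, is
$$\#\operatorname{Fix}(\varphi_1)\ \ge\ b(M,\eta;\mathbb Q)\,?\tag{1}$$

### Previous results

- If $[\eta]=0$, then (1) is the homological Arnold conjecture, proved by Fukaya–Ono [FO] and Liu–Tian [LT].
- Chantraine and Murphy [CM] proved the Lagrangian analogue for the zero section of a twisted cotangent bundle. Their Morse–Novikov inequalities, refined by Currier [Cu], give (1) for autonomous $H$.
- Chantraine and Sackel [CS] proved (1) for $C^0$-small isotopies.
- Bertelson, Chakravarthy and Sandon [BCS] bounded the number of essential translated points on closed exact lcs manifolds, again for $C^0$-small isotopies.

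For general isotopies with $[\eta]\neq0$, I know of no earlier bound beyond the Lefschetz bound $|\chi(M)|$. The usual construction of Floer homology fails because there are no energy estimates, and [CM] leave open whether this can be repaired.

### New results

Write $S^1=\mathbb R/\mathbb Z$. The Lee class has *rank one* if its group of periods is infinite cyclic.

**Theorem A.** *Let $n\ge2$, $k\ge2$ and $g\ge1$. There are a closed connected manifold $N^{2n-1}$ and an exact lcs structure on $M=S^1\times N$, with Lee class of rank one, such that:*

1. *$b(M,\eta;\mathbb F)\ge4g$ for every field $\mathbb F$;*
2. *the rotation $(\theta,x)\mapsto(\theta+\frac1k,x)$ is a Hamiltonian diffeomorphism.*

So the answer to the Question is no, and nonzero Novikov homology does not force even one fixed point. It follows that there is no Floer theory for all closed lcs manifolds that is generated by 1-periodic orbits, has rank independent of the Hamiltonian, and computes Novikov homology.

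For the positive result, suppose the Lee class has rank one. The associated infinite cyclic cover $\tilde M$ is symplectic. Let $\tau$ generate its deck group. A *cut* is a regular level $S=u^{-1}(0)$ of a smooth function $u$ on $\tilde M$ with $u\circ\tau=u+1$.

Call the cut *closable* if a neighbourhood of $S$ embeds symplectically in a closed symplectic $2n$-manifold $Q=Q_-\cup_SQ_+$, with the side $\{\pm u\ge0\}$ mapping into $Q_\pm$. We allow $Q$ to be disconnected. Every closed contact manifold has a symplectic cap [CE, La]. Hence a cut is closable if its components are of contact type and strongly fillable.

Let $\operatorname{Fix}_0(\varphi)$ be the set of fixed points of $\varphi_1$ along whose orbit $\eta$ integrates to zero.

**Theorem B.** *Let $M$ be a closed connected lcs manifold with Lee class of rank one and a closable cut. For every Hamiltonian isotopy such that the points of $\operatorname{Fix}_0(\varphi)$ are nondegenerate,*
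$$\#\operatorname{Fix}_0(\varphi)\ge b(M,\eta;\mathbb Q).$$

For example, make small blow-ups of the standard $S^1\times S^5$ at two points, and then along a quartic curve in one exceptional $\mathbb{CP}^2$. The result has $\chi=0$, and its Novikov Betti numbers in degrees $2,3,4$ are $3,6,3$. Every nondegenerate Hamiltonian diffeomorphism of it therefore has at least 12 fixed points.

The examples of Theorem A have an overtwisted cut of contact type. So the difference between fillable and overtwisted cuts is visible in Hamiltonian fixed points. I do not characterize all the lcs manifolds that satisfy (1).

### Method

In [BCS], contact rigidity is transferred to lcs Hamiltonian dynamics through generating functions. We use a standard dictionary (see [BCS, §2]) to transfer the parametric $h$-principle instead.

We start from a piece of the standard lcs manifold $S^1\times(S^1\times S^{2n-2})$, which has a free Hamiltonian circle action. That manifold contains the domain $S^1\times B^{2n-2}\times S^1$ studied in [BCS], on which the action is the Lee flow. We make this domain overtwisted while keeping a Hamiltonian loop. We then reglue along a contact hypersurface so as to create Novikov homology, and show that the loop survives. On a finite cover the loop becomes a Hamiltonian path ending at a deck transformation.

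Closing up a cobordism to obtain an lcs manifold is due to Eliashberg and Murphy [EM]. Alternating between disjoint overtwisted discs is in the spirit of the overtwisted bases of [BEM]; see also [F]. The proof of Theorem B counts over long pieces of a cyclic cover, a classical device in Morse–Novikov theory.

## 2. The dictionary, and closing up a loop

Contact structures are cooriented. Loops of diffeomorphisms are parametrized by $t\in[0,1]$ and based at the identity. We use two correspondences from [BCS, §2].

**The symplectic cover.** A closed connected lcs manifold with Lee class of rank one is a quotient $\tilde M/\langle\tau\rangle$. Here $(\tilde M,\Omega)$ is connected and symplectic, $\tau$ acts freely, properly and cocompactly, and $\tau^*\Omega=c\,\Omega$ with $c>1$. Conversely, given such data and a function $u$ with $u\circ\tau=u+1$, the forms $\omega=c^{-u}\Omega$ and $\eta=-(\log c)\,du$ descend to an lcs structure.

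Hamiltonian isotopies of $M$ correspond to Hamiltonians on $\tilde M$ with $\tilde H_t\circ\tau=c\tilde H_t$. The structure is exact if and only if $\Omega$ has a primitive $\Lambda$ with $\tau^*\Lambda=c\Lambda$. The $i$-th Novikov Betti number is the rank of $H_i(\tilde M;\mathbb F)$ over $\mathbb F[\tau^{\pm1}]$.

**Contact isotopies.** Let $\beta$ be a contact form on a closed manifold $Y$. A contactomorphism $\psi$ with $\psi^*\beta=e^h\beta$ lifts to the symplectization $(\mathbb R\times Y,d(e^r\beta))$ as
$$\hat\psi(r,y)=(r-h(y),\psi(y)).$$
The lift preserves $e^r\beta$ and commutes with translations in $r$. A contact isotopy with vector field $X_t$ lifts to the Hamiltonian isotopy of $e^r\beta(X_t)$.

Call a function *homogeneous* if it is $e^r$ times a function on $Y$. A homogeneous function is determined by its Hamiltonian vector field.

Now let $(\widehat W,\Omega)$ be a connected symplectic manifold of the form
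$$\widehat W=\big((-\infty,r_-]\times Y\big)\cup W\cup\big([0,\infty)\times Y\big),$$
where $W$ is compact and $\Omega=d(e^r\beta)$ on both ends.

**Proposition 1.** *Let $\ell_t$ be a loop of contactomorphisms of $Y$. Let $L_t$ be a Hamiltonian loop on $\widehat W$ whose Hamiltonian $H_t$ equals the homogeneous Hamiltonian of $\hat\ell_t$ on both ends. Let $\psi$ be a contactomorphism such that the loop*
$$k_t=\psi^{-1}\ell_t\psi\ell_t^{-1}$$
*is contractible in the contactomorphism group.*

*Let $M$ be obtained from $W$ by gluing $y\in\partial_+W$ to $\psi(y)\in\partial_-W$. Then $M$ has an lcs structure whose Lee class is a nonzero multiple of the class dual to $Y$. It carries a Hamiltonian loop, and every orbit of $L_t$ contained in $\operatorname{int}W$ is an orbit of this loop.*

*Proof.* We first change the loop on the positive end. Choose a smooth family of contactomorphisms $k_{t,v}$, for $(t,v)\in[0,1]^2$, with
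$$k_{t,1}=k_t,\qquad k_{t,0}=k_{0,v}=k_{1,v}=\mathrm{id}.$$
Let $K_{t,v}$ be the homogeneous Hamiltonian generating $v\mapsto\hat k_{t,v}$. Then $K_{0,v}=K_{1,v}=0$.

Let $\chi(r)$ be supported in the positive end and equal to 1 for $r\ge1$. Let $v\mapsto\Phi_{t,v}$ be the flow of $\chi K_{t,v}$ on $\widehat W$. The $r$-component of its vector field is bounded. Hence the flow exists, and it equals $\hat k_{t,v}$ for large $r$.

The path $\Phi_t=\Phi_{t,1}$ is a loop supported in the positive end. By the variation formula for flows, it is generated by
$$A_t=\int_0^1(\chi\,\partial_tK_{t,v})\circ\Phi_{t,v}\circ\Phi_t^{-1}\,dv .$$
This function is homogeneous for large $r$. The loop $L'_t=\Phi_tL_t$ has Hamiltonian $H'_t=A_t+H_t\circ\Phi_t^{-1}$. Off the positive end, $H'_t=H_t$. For large $r$, it is the homogeneous Hamiltonian of the lift of $k_t\ell_t=\psi^{-1}\ell_t\psi$.

We now glue. Fix $d>2\max|r\circ\hat\ell_t-r|$ and a slab $U=\{|r-r_0|\le d\}$ in the interior of the negative end. Define $\tau$ on $U$ as $\hat\psi^{-1}$ followed by translation by $\log c$, regarded as a map into the positive end. For large $c>1$, the image $\tau(U)$ lies where $H'_t$ has the homogeneous form just described. Thus on $U$,
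$$\tau^*(e^r\beta)=c\,e^r\beta,\qquad H'_t\circ\tau=c\,H'_t.\tag{2}$$

Let $W'$ be the compact region between $S=\{r=r_0\}$ and $\tau(S)$. By (2), the copies $(W',c^i\Omega,c^iH'_t)$, for $i\in\mathbb Z$, glue by $\tau$ to a symplectic manifold with a Hamiltonian. The shift multiplies both by $c$. The quotient is an lcs manifold diffeomorphic to $M$, with a Hamiltonian isotopy.

By the choice of $d$, a trajectory of $L'_t$ starting in $W'$ stays in $U\cup W'\cup\tau(U)$. This set maps to the quotient by a local diffeomorphism that respects the vector fields. Since $L'_1=\mathrm{id}$, the isotopy of $M$ is a loop. The claim about orbits holds because $H'_t=H_t$ on $W$. ∎

## 3. Loops on overtwisted manifolds

An *almost contact structure* is a cooriented hyperplane field with a conformal class of symplectic forms. We use the following theorem, due in dimension three to Eliashberg [E].

**Theorem** (Borman–Eliashberg–Murphy [BEM, Theorem 1.2]). *Let $A\subset Y$ be closed, with $Y\setminus A$ connected. Consider only structures that agree near $A$ with a given contact structure.*

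- **(h1)** *Every almost contact structure is homotopic to a contact structure that is overtwisted in $Y\setminus A$.*
- **(h2)** *Fix a disc in $Y\setminus A$ with the germ of an overtwisted disc. The inclusion of the contact structures having this germ into the almost contact structures having this germ is a weak homotopy equivalence.*

We take all families to be smooth, which is harmless because the contact condition is open.

We also use Gray's theorem in its canonical form. A path $\zeta_s$ of contact structures on a closed manifold determines a unique isotopy $G_s$, generated by a vector field tangent to $\zeta_s$, with $(G_s)_*\zeta_0=\zeta_s$. Call $G_1$ the *Gray map* of the path. It depends smoothly on parameters, and it is the identity on any open set where the path is constant. By uniqueness, for a diffeomorphism $h$ the Gray map of $h_*\zeta_s$ is $hG_1h^{-1}$.

Let $\Sigma$ be a closed connected manifold of dimension $2m\ge2$. Put $Y=S^1\times\Sigma$ and $\rho_t(\theta,z)=(\theta+t,z)$. A *solid torus* will mean the product of $S^1$ with a closed $2m$-disc in $\Sigma$.

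**Proposition 2.** *Let $\xi$ be a $\rho$-invariant contact structure on $Y$, and let $P$ be a solid torus. Let $F=\mathrm{id}\times f$ be a diffeomorphism of $Y$ equal to the identity near $P$. Suppose that $\xi$ and $F^*\xi$ are homotopic through $\rho$-invariant almost contact structures equal to $\xi$ near $P$.*

*Then there are an overtwisted contact structure $\zeta$, a loop $\ell_t$ in $\operatorname{Cont}(Y,\zeta)$, and an element $\psi\in\operatorname{Cont}(Y,\zeta)$ such that:*

1. *$\zeta=\xi$ and $\ell_t=\rho_t$ outside a compact $\rho$-invariant subset of $\operatorname{int}P$;*
2. *$\psi$ is smoothly isotopic to $F$;*
3. *the loop $\psi^{-1}\ell_t\psi\ell_t^{-1}$ is contractible in $\operatorname{Cont}(Y,\zeta)$.*

*Proof.* Choose disjoint solid tori $P',P''\subset\operatorname{int}P$.

**Step 1: making the structure overtwisted while keeping a loop.** Choose disjoint solid tori $P_1,P_2\subset\operatorname{int}P'$. By (h1), we can replace $\xi$ inside each $P_i$ by an overtwisted structure that is homotopic to $\xi$ through almost contact structures, relative to the boundary. Call the result $\zeta'$.

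For $(t_1,t_2)\in T^2$, let $\zeta'(t_1,t_2)$ equal $(\rho_{t_i})_*\zeta'$ on $P_i$ and $\xi$ elsewhere. Work relative to $A=Y\setminus\operatorname{int}P'$.

The loop $\zeta'(t,0)$ has a fixed overtwisted disc in $P_2$. Applying $\rho_t$ to the homotopy from $\zeta'$ to $\xi$ on $P_1$ deforms it to a constant loop of almost contact structures, without changing anything on $P_2$. By (h2), it is contractible as a loop of contact structures. Exchanging the roles of $P_1$ and $P_2$ shows the same for $\zeta'(0,t)$.

Hence the diagonal loop $\zeta'(t,t)=(\rho_t)_*\zeta'$ is contractible relative to $A$. A based contraction gives, for each $t$, a path from $(\rho_t)_*\zeta'$ to $\zeta'$, which is constant for $t=0,1$. The Gray maps $g_t$ of these paths form a loop supported in $P'$. Then $g_t\rho_t$ is a loop of contactomorphisms of $\zeta'$, equal to $\rho_t$ outside $P'$.

Do the same in $P''$ and combine the two modifications. This gives $\zeta$ and $\ell_t$ satisfying condition 1. There are overtwisted discs $\Delta'\subset\operatorname{int}P'$ and $\Delta''\subset\operatorname{int}P''$. Each $\ell_t$ preserves $P'$, $P''$ and $P$. It commutes with $F$, because $F=\mathrm{id}$ on $P$ and $\ell_t=\rho_t$ off $P$.

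**Step 2: constructing $\psi$, using $\Delta''$.** In the given homotopy from $\xi$ to $F^*\xi$, replace $\xi$ by $\zeta$ on $P$. This gives a path $\mu_s$ of almost contact structures from $\zeta$ to $F^*\zeta$. Every $\mu_s$ is invariant under every $\ell_t$.

Apply (h2) with $A=P'$ and the disc $\Delta''$. The path $\mu_s$ is homotopic, with fixed endpoints, to a path $\zeta_s$ of contact structures. All structures in this homotopy equal $\zeta$ on $P'$. Let $G$ be the Gray map of $\zeta_s$. Then $\psi=FG$ is a contactomorphism of $\zeta$, and it is isotopic to $F$.

**Step 3: contracting the commutator, using $\Delta'$.** Consider the two squares of contact structures
$$(s,t)\mapsto\zeta_s\qquad\text{and}\qquad(s,t)\mapsto(\ell_t)_*\zeta_s .$$
They agree on $\partial[0,1]^2$, because $\ell_t$ preserves both $\zeta$ and $F^*\zeta$. So they form a 2-sphere of contact structures. Every structure in this sphere equals $\zeta$ on $P'$, since $\ell_t$ preserves $(P',\zeta)$. In particular, all of them contain the same overtwisted disc $\Delta'$.

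Deform $\zeta_s$ back to $\mu_s$ in both squares. This deforms the sphere through almost contact structures equal to $\zeta$ on $P'$. At the end both squares equal $(s,t)\mapsto\mu_s$, so the sphere is null-homotopic among such almost contact structures. By (h2) with the disc $\Delta'$, it is null-homotopic among contact structures. The two squares are therefore homotopic relative to their boundary.

Take Gray maps in the $s$-direction throughout this homotopy. We find that the loop $\ell_tG\ell_t^{-1}$ is homotopic, with fixed endpoints, to the constant loop $G$, through contactomorphisms $(Y,\zeta)\to(Y,F^*\zeta)$. Since $F$ commutes with $\ell_t$,
$$\psi^{-1}\ell_t\psi\ell_t^{-1}=G^{-1}\ell_tG\ell_t^{-1}.$$
This proves condition 3. ∎

## 4. A hypersurface and a gluing map

Put $m=n-1\ge1$. Let $\lambda_{\rm st}$ be the radial primitive of the standard symplectic form on $\mathbb R^{2m}$. On $S^1\times\mathbb R\times\mathbb R^{2m}$, with coordinates $(\theta,p,x)$, put
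$$\lambda_0=p\,d\theta+\lambda_{\rm st},\qquad\omega_0=d\lambda_0 .$$

Consider pairs $(R,\sigma)$ of the following kind:

- $R\subset\mathbb R^{2m}$ is a compact connected domain with $0\in\operatorname{int}R$;
- $\sigma$ is a closed 1-form defined near $R$ and vanishing near $0$;
- the Liouville field of $\lambda_{\rm st}+\sigma$ points outward along $\partial R$.

Let $V\subset\mathbb R^{2m+1}$ be $[-1,1]\times R$ with rounded corners, and let $\Sigma=\partial V$. The Liouville field $Z$ of $\lambda=\lambda_0+\sigma$ is the sum of $p\,\partial_p$ and the Liouville field on $R$. We round the corners so that $Z$ is transverse to $\Sigma$. Then $\alpha=\lambda|_Y$ is a $\rho$-invariant contact form on $Y=S^1\times\Sigma$. Put $\xi=\ker\alpha$ and $V'=S^{2m+1}\setminus\operatorname{int}V$.

Let $f$ be an orientation-preserving diffeomorphism of $\Sigma$. For $z\in\Sigma$, let $Df(z)\in GL^+(2m+2)$ be the linear map that equals $df$ on $T_z\Sigma$, sends $Z(z)$ to $Z(f(z))$, and fixes $\partial_\theta$. Define
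$$J_f:\Sigma\to\mathcal J,\qquad J_f(z)=Df(z)^*\omega_0 .$$
Here $\mathcal J\simeq SO(2m+2)/U(m+1)$ is the space of positively oriented linear symplectic forms on $\mathbb R^{2m+2}$. It is simply connected.

**Lemma 3.** *One can choose $R$, $\sigma$ and $f$ so that:*

- **(a)** *$f^*[\sigma]=[\sigma]$ in $H^1(\Sigma;\mathbb R)$;*
- **(b)** *$J_f$ is null-homotopic;*
- **(c)** *there is a primitive class $b\in H_m(\Sigma;\mathbb Z)$ that vanishes in $H_m(V)$ and such that $f_*b$ vanishes in $H_m(V')$.*

*Proof.* We may ignore the requirement that $\sigma$ vanish near $0$. It can be arranged afterwards by subtracting the differential of a function supported in $\operatorname{int}R$.

**The case $m=1$.** Let $R$ be a disc with two holes of equal area. Choose a primitive $\lambda_R$ of the area form that is positive on the oriented boundary and has integral $\frac13\operatorname{area}(R)$ on each boundary circle. It exists because $H^2(R,\partial R)$ is detected by integration. Its Liouville field points outward. The form $\sigma=\lambda_R-\lambda_{\rm st}$ has equal periods on the two counterclockwise inner circles $\gamma_1,\gamma_2$.

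The surface $\Sigma$ has genus two. By Mayer–Vietoris, $H_1(\Sigma;\mathbb Z)$ is the direct sum of the Lagrangian sublattices
$$\mathcal A=\ker\big(H_1\Sigma\to H_1V'\big)\cong H_1V,\qquad\mathcal B=\ker\big(H_1\Sigma\to H_1V\big).$$
Choose a basis $a,a'$ of $\mathcal A$ with $a$ corresponding to $\gamma_1-\gamma_2$. Let $b,b'$ be the dual basis of $\mathcal B$.

The automorphism that sends $b\mapsto a$ and $a\mapsto-b$ and fixes $a',b'$ is symplectic. It is therefore induced by an orientation-preserving diffeomorphism $f$. Condition (c) holds by construction. Condition (a) holds because $[\sigma]$ vanishes on $a$ and $b$.

For (b), we have $\mathcal J\simeq S^2$, and $J_f$ factors through $GL^+(4)$. Since $H^2(GL^+(4);\mathbb R)=0$, the map $J_f$ has degree zero and is null-homotopic.

**The case $m\ge2$.** The Whitney sphere
$$S^m=\{|q|^2+s^2=1\}\to\mathbb C^m,\qquad(q,s)\mapsto(1+is)q,$$
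is a Lagrangian immersion with one transverse double point. By Weinstein's neighbourhood theorem, it has a neighbourhood $R$ symplectomorphic to the self-plumbing of a thin disc bundle in $T^*S^m$.

This plumbing is a Liouville domain. Indeed, in canonical coordinates $(q,y)$ at each pole, replace $y\,dq$ by $y\,dq-\frac12d(\chi(|q|)\,q\cdot y)$, where $\chi$ is a nonincreasing cutoff equal to 1 near the pole. The new form is radial near the poles, so it descends to a form $\lambda_R$ on the plumbing. Its Liouville field increases $|y|$ off the zero section. Put $\sigma=\lambda_R-\lambda_{\rm st}$.

*The shape of $V$.* Decompose $S^m$ into two 0-handles at the poles, a 1-handle joining them, and an $m$-handle. Plumbing identifies the thickened 0-handles. So $V$ has one handle of each index $0$, $1$ and $m$.

Before plumbing, the $m$-handle is attached to a ball. Its attaching sphere is therefore null-homotopic in $S^1\times D^{2m}$, and hence in the boundary $S^1\times S^{2m-1}$. Since $2m\ge2(m-1)+2$, general position makes it isotopic to a standard sphere in a small ball.

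Consequently $V$ is obtained from a closed tubular neighbourhood $V_0$ of an embedded $m$-sphere by attaching a 1-handle, with both feet in a disc $D_0\subset T=\partial V_0$. For $m\ge2$, every smooth $S^m\subset S^{2m+1}$ is unknotted (Wu; see [H]). After a diffeomorphism of $S^{2m+1}\subset\mathbb R^{m+1}\times\mathbb R^{m+1}$, we may write
$$V_0=\{(v,w):|w|\le|v|\},\qquad T=S^m\times S^m .$$

*The map $f$.* Let $L(v,w)=(w,Av)$, with $A\in O(m+1)$ chosen so that $f_0=L|_T$ preserves orientation. Isotope $f_0$ to be the identity near $D_0$. Extend it from $T\setminus D_0$ by the identity to a diffeomorphism $f$ of $\Sigma$.

The group $H_1(\Sigma)$ is generated by a loop through the 1-handle, which $f$ fixes. This gives (a).

The class $b=[\mathrm{pt}\times S^m]$ bounds in $V_0$, and $f_*b=\pm[S^m\times\mathrm{pt}]$ bounds in $S^{2m+1}\setminus\operatorname{int}V_0$. The map $H_m(V')\to H_m(S^{2m+1}\setminus\operatorname{int}V_0)$ is an isomorphism, because it is Alexander dual to $H^m(V)\to H^m(V_0)$. This gives (c).

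For (b), we show that $Df$ itself is null-homotopic. This property does not depend on the outward transverse field. It also does not depend on the trivialization of $T\mathbb R^{2m+1}\oplus\mathbb R$, since $\mathbb R^{2m+1}$ is contractible. We may therefore compute $Df_0$ in $\mathbb R^{m+1}\times\mathbb R^{m+1}$, using the unit normals $\nu_0=(v,w)$ and $\nu_1=(-v,w)$ of $T$. They satisfy
$$L\nu_0=\nu_0\circ f_0,\qquad L\nu_1=-\nu_1\circ f_0 .$$
Thus $Df_0(z)$ is $L$ composed with the reflection in $\nu_1(z)^\perp$. The map $\nu_1:T\to S^{2m+1}$ is null-homotopic for dimension reasons, so $Df_0$ is null-homotopic.

After the isotopy, $Df_0$ is the identity matrix near $D_0$. The target is a connected group, so the null-homotopy can be taken relative to a neighbourhood of $D_0$. It then extends by the identity matrix to a null-homotopy of $Df$. ∎

## 5. Proof of Theorem A

Take $R$, $\sigma$ and $f$ from Lemma 3. Let $B\subset\operatorname{int}R$ be a small closed round ball centred at $0$, with $\sigma=0$ near $B$ and $[-1,1]\times B$ away from the rounded corners. Conditions (a)–(c) are isotopy invariant, so we may assume $f=\mathrm{id}$ near the disc $\{1\}\times B\subset\Sigma$. Put $P=S^1\times\{1\}\times B$ and $F=\mathrm{id}\times f$.

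**Step 1: the contact data.** A map $J:\Sigma\to\mathcal J$ defines the $\rho$-invariant almost contact structure $(\iota_ZJ|_{TY},\,J|_{TY})$. The constant map $\omega_0$ gives $\xi$, and $J_f$ gives $F^*\xi$.

By (b) and the simple connectivity of $\mathcal J$, these two maps are homotopic relative to a neighbourhood of $\{1\}\times B$. Proposition 2 therefore provides $\zeta$, $\ell_t$ and $\psi$. Choose a contact form $\beta$ for $\zeta$ that equals $\alpha$ outside a compact subset of $\operatorname{int}P$.

**Step 2: the cobordism.** Let $D\subset(-1,1)\times\operatorname{int}B$ be a closed round ball centred at the origin. Put $E(p,x)=(\kappa p,\sqrt\kappa\,x)$, with $\kappa>0$ so small that $E(V)\subset\operatorname{int}D$. Letting $E$ act trivially on $\theta$, we have $E^*\lambda_0=\kappa\lambda_0$. Set
$$C=V\setminus\operatorname{int}E(V),\qquad W=S^1\times C .$$

Write $Z^r$ for the flow of $Z$. Parametrize collars of $\partial_+W=Y$ and $\partial_-W=E(Y)$ by
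$$(r,y)\mapsto Z^r(y)\quad(r\le0),\qquad(r,y)\mapsto E\big(Z^{r-\log\kappa}(y)\big)\quad(r\ge\log\kappa).$$
In these collars,
$$\lambda_0=e^r\alpha-\sigma\quad\text{and}\quad\lambda_0=e^r\alpha-\kappa\sigma\tag{3}$$
respectively, where $\sigma$ is pulled back by the flow. In both, $\omega_0=d(e^r\alpha)$. Attach the two ends of the symplectization to obtain $\widehat W$. The rotation $\rho_t$ is Hamiltonian on $\widehat W$. Its Hamiltonian is $p$ on $W$ and $e^r\alpha(\partial_\theta)$ on the ends.

For $y=(\theta,1,x)\in P$, both collar maps are given by
$$(r,y)\mapsto(\theta,e^r,e^{r/2}x).$$
This formula embeds $[\log\kappa,0]\times P$ in $W$, because $|p|\le\kappa$ on $E(V)$. It pulls $\lambda_0$ back to $e^r\alpha$. So $\widehat W$ contains a tube $\mathbb R\times P$ that is compatible with the coordinates on both ends.

On this tube, replace $d(e^r\alpha)$ by $d(e^r\beta)$ and $\rho_t$ by $\hat\ell_t$. Nothing changes near the boundary of the tube, and the two Hamiltonians agree there. We obtain a symplectic form $\Omega$ and a Hamiltonian loop $L_t$ on $\widehat W$ that satisfy the hypotheses of Proposition 1.

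That proposition gives a closed lcs manifold $M_1$ with a Hamiltonian loop. Since $\psi$ is isotopic to $\mathrm{id}\times f$,
$$M_1\cong S^1\times N_1,\qquad N_1=C\big/\big(z\sim E(f(z)),\ z\in\Sigma\big).$$
The diffeomorphism can be chosen to be the identity away from collars of $\partial W$. The Lee class is a nonzero multiple of the class dual to $S^1\times\Sigma$. The orbit of a point of $W$ outside the tube and the collars is a circle $S^1\times\{\mathrm{pt}\}$, traversed once.

**Step 3: exactness.** The form $\sigma$ vanishes near the tube and near $\partial_-W$. For $s\in\mathbb R$, define a primitive $\Lambda_s$ of $\Omega$ on $W$ as $e^r\beta$ on the tube and $\lambda_0+s\sigma$ elsewhere. Extend it to a primitive on $\widehat W$. By (3), the closed form $\Lambda_s-e^r\beta$ has class $(s-1)[\sigma]$ on the positive end and $-\kappa[\sigma]$ on the negative end.

Let $\tau$, $U$ and $c$ be as in (2). By (a), $\psi$ preserves $[\sigma]$. Hence the closed form $\tau^*\Lambda_s-c\Lambda_s$ on $U$ has class
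$$(s-1+c\kappa)[\sigma].$$
For $s=1-c\kappa$ it equals $dh$ for some function $h$ on $U$. Extend $h$ with support in the negative end, and put $\Lambda=\Lambda_s+c^{-1}dh$. Then $\tau^*\Lambda=c\Lambda$ on $U$. Therefore $M_1$ is exact.

**Step 4: Novikov homology.** Let $N'=V\cup_fV'$, a closed oriented $(2m+1)$-manifold. By (c), over any field, $b$ is a nonzero element in the kernel of the Mayer–Vietoris map
$$H_m(\Sigma)\to H_m(V)\oplus H_m(V')$$
for $N'$. Hence $H_{m+1}(N';\mathbb F)\neq0$. By Poincaré duality, $H_m(N';\mathbb F)\ne0$ as well.

The sphere $\partial D$ cuts $C$ into two pieces. One is $V$ minus a ball. The other is identified by $E^{-1}$ with $V'$ minus a ball. In the infinite cyclic cover $\tilde N_1$, the region between consecutive lifts of $\partial D$ is therefore $N'$ minus two balls.

So $\tilde N_1$ is a bi-infinite connected sum of copies of $N'$, which the deck group shifts. For $0<i<2m+1$, the module $H_i(\tilde N_1;\mathbb F)$ thus surjects onto $H_i(N';\mathbb F)\otimes\mathbb F[\tau^{\pm1}]$. The Novikov Betti numbers of $N_1$ in degrees $m$ and $m+1$ are therefore positive. By the Künneth formula,
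$$b(M_1,\eta;\mathbb F)\ge4 .$$

**Step 5: passing to a cover.** Let $\pi:N\to N_1$ be the $g$-fold cyclic cover associated with the Lee class. Pull back the lcs structure and the Hamiltonian by the covering
$$M=S^1\times N\to S^1\times N_1,\qquad(\theta,x)\mapsto(k\theta,\pi(x)).$$
The resulting structure is exact and has Lee class of rank one. Its symplectic cover is diffeomorphic to $S^1\times\tilde N_1$, with deck group generated by $\tau^g$. Ranks over $\mathbb F[\tau^{\pm g}]$ are $g$ times the ranks over $\mathbb F[\tau^{\pm1}]$. Hence $b(M,\eta;\mathbb F)\ge4g$.

The time-one map of the lifted Hamiltonian isotopy covers the identity, so it is a deck transformation. Lifting the orbit $S^1\times\{\mathrm{pt}\}$ shows that it is $(\theta,x)\mapsto(\theta+\frac1k,x)$. ∎

## 6. Proof of Theorem B

We use the Arnold inequality [FO, LT]: a Hamiltonian diffeomorphism of a closed symplectic manifold $Q$, all of whose fixed points are nondegenerate, has at least $\dim H_*(Q;\mathbb Q)$ fixed points.

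Let $\tau^*\Omega=c\,\Omega$. Let $\tilde H_t$ be the lifted Hamiltonian, with flow $\tilde\varphi_t$. The fixed points of $\tilde\varphi_1$ are exactly the lifts of the points of $\operatorname{Fix}_0(\varphi)$. They are nondegenerate, and each set $\{i\le u<i+1\}$ contains exactly $\nu=\#\operatorname{Fix}_0(\varphi)$ of them. The vector field $X_t$ is $\tau$-invariant, so $|du(X_t)|<d$ for some constant $d$.

**Two fixed end models.** Consider the symplectic manifolds
$$Q^-=Q_-\cup_S\{u\ge0\},\qquad Q^+=\{u\le0\}\cup_SQ_+ .$$
On $Q^-$, cut off $\tilde H_t$ so that it vanishes on $Q_-$ and is unchanged on $\{u\ge1\}$. The degenerate fixed points of the resulting time-one map lie in a compact set. By the usual transversality argument, composing with a small compactly supported Hamiltonian isotopy makes all fixed points nondegenerate.

This gives a Hamiltonian $H^-_t$ on $Q^-$ with only nondegenerate fixed points, equal to $\tilde H_t$ on $\{u\ge a\}$ for some $a>0$. Construct $H^+_t$ on $Q^+$ in the same way. After increasing $a$, it equals $\tilde H_t$ on $\{u\le-a\}$.

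**Long closed manifolds.** For an integer $j>2a+2d$, put $K_j=u^{-1}([0,j])$ and
$$Q_j=Q_-\cup K_j\cup Q_+ .$$
Here $Q_+$ is attached by $\tau^j$, and its symplectic form is multiplied by $c^j$. Then $Q_j$ is a closed symplectic manifold. Extend $u$ by $0$ on $Q_-$ and by $j$ on $Q_+$.

Define a Hamiltonian on $Q_j$ as $H^-_t$ on $\{u\le j-a\}$ and as $c^jH^+_t\circ\tau^{-j}$ on $\{u\ge a\}$. On the overlap, both equal $\tilde H_t$. By the choice of $d$, its time-one trajectories are of three kinds:

- those starting in $\{u\le a+d\}$ are trajectories of $H^-$;
- those starting in $\{u\ge j-a-d\}$ are translates of trajectories of $H^+$;
- all others are trajectories of $\tilde H$ inside $\{0<u<j\}$.

So all fixed points are nondegenerate. The first two kinds contribute a finite number $C_0$ of fixed points, independent of $j$. The third kind contributes at most $j\nu$. The Arnold inequality and Mayer–Vietoris give
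$$j\nu+C_0\ \ge\ \dim H_*(Q_j;\mathbb Q)\ \ge\ \dim H_*(K_j;\mathbb Q)-2\dim H_*(S;\mathbb Q).\tag{4}$$

**The limit.** Put $b=b(M,\eta;\mathbb Q)$. Choose $b$ cycles in $\tilde M$ whose classes are linearly independent over $\mathbb Q[\tau^{\pm1}]$. After a translation they all lie in $K_e$ for some integer $e$. Their translates by $\tau^i$, for $0\le i\le j-e$, lie in $K_j$. They are linearly independent in $H_*(\tilde M;\mathbb Q)$, and hence in $H_*(K_j;\mathbb Q)$. Thus
$$\dim H_*(K_j;\mathbb Q)\ge(j-e)\,b .$$
Substitute this in (4), divide by $j$, and let $j\to\infty$. We obtain $\nu\ge b$. ∎

## References

[BCS] M. Bertelson, P. Chakravarthy, S. Sandon, *Non-squeezing and other global rigidity results in locally conformal symplectic geometry*, arXiv:2511.16329.

[BEM] M. S. Borman, Y. Eliashberg, E. Murphy, *Existence and classification of overtwisted contact structures in all dimensions*, Acta Math. 215 (2015); arXiv:1404.6157.

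[CE] J. Conway, J. B. Etnyre, *Contact surgery and symplectic caps*, Bull. Lond. Math. Soc. 52 (2020); arXiv:1811.00387.

[CM] B. Chantraine, E. Murphy, *Conformal symplectic geometry of cotangent bundles*, J. Symplectic Geom. 17 (2019); arXiv:1606.00861.

[CS] B. Chantraine, K. Sackel, *Products of locally conformal symplectic manifolds*, arXiv:2401.14918.

[Cu] A. Currier, *Morse–Novikov homology and β-critical points*, arXiv:2501.17809.

[E] Y. Eliashberg, *Classification of overtwisted contact structures on 3-manifolds*, Invent. Math. 98 (1989).

[EM] Y. Eliashberg, E. Murphy, *Making cobordisms symplectic*, J. Amer. Math. Soc. 36 (2023).

[F] E. Fernández, *Strongly overtwisted contact 3-manifolds*, arXiv:2402.08204.

[FO] K. Fukaya, K. Ono, *Arnold conjecture and Gromov–Witten invariant*, Topology 38 (1999).

[H] A. Haefliger, *Plongements différentiables de variétés dans variétés*, Comment. Math. Helv. 36 (1961).

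[La] O. Lazarev, *Maximal contact and symplectic structures*, J. Topol. 13 (2020).

[LT] G. Liu, G. Tian, *Floer homology and Arnold conjecture*, J. Differential Geom. 49 (1998).
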